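\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eich}{{\mathcal H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of existence of minimizers for the
Hardy-Sobolev-Maz'ya inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tertikas and Tintarev proved that the best constant in the
Hardy-Sobolev-Maz'ya inequality on $\R^{n+m}\setminus\R^n$ is attained
if $m>2$, $n\ge1$ or $m=1$, $n\ge3$. We give an elementary proof, in
which one explicit inequality of Aubin's type takes the place of the
concentration analysis.
\end{abstract}

\section{Introduction}

Let $n,m\ge1$ and $N=n+m\ge3$. We write $z=(x,y)\in\R^n\times\R^m$ for
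points of $\R^N$ and set
\[
\Omega=\{(x,y):y\neq0\},\qquad p=2^*=\frac{2N}{N-2},\qquad
\mu=\Big(\frac{m-2}{2}\Big)^2 .
\]
The Hardy-Sobolev-Maz'ya inequality (\cite{M}, Corollary 3, p.~97)
states that
\begin{equation}\label{HS}
Q(u):=\int_\Omega\Big(|\nabla u|^2-\mu\frac{u^2}{|y|^2}\Big)\,dz
\ \ge\ \kappa\|u\|_p^2,\qquad u\in C_0^\infty(\Omega),
\end{equation}
with a positive constant. From now on $\kappa=\kappa_{m,n}$ is the
largest such constant. We will compare it with the best constant
$S=S_N$ in the Sobolev inequality
\begin{equation}\label{Sob}
\int_{\R^N}|\nabla u|^2\,dz\ge S\|u\|_p^2,\qquad
u\in{\mathcal D}^{1,2}(\R^N),
\end{equation}
which turns into equality for $U(z)=(1+|z|^2)^{-(N-2)/2}$
(\cite{A76}, \cite{T}).

Denote by $\eich_0$ the completion of $C_0^\infty(\Omega)$ in the norm
$Q^{1/2}$ and by $Q(\cdot,\cdot)$ its scalar product. Inequality
(\ref{HS}) extends to $\eich_0$ and imbeds it into $L^p$. The imbedding
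is injective, because
$Q(u,\varphi)=-\int u\,(\Delta\varphi+\mu|y|^{-2}\varphi)$ for
$\varphi\in C_0^\infty(\Omega)$.

For $u\in C_0^\infty(\Omega)$ put $v=|y|^{(m-2)/2}u$. Expanding the
square and using $\operatorname{div}(y/|y|^2)=(m-2)/|y|^2$, one finds
\begin{equation}\label{square}
\int_\Omega|y|^{2-m}|\nabla v|^2\,dz
=\int_\Omega\Big|\nabla u+\frac{m-2}{2}\,\frac{(0,y)}{|y|^2}\,u\Big|^2dz
=Q(u).
\end{equation}
So $u\mapsto v$ extends to an isometry of $\eich_0$ onto
$\eich={\mathcal D}^{1,2}(\Omega,|y|^{2-m})$, the completion of
$C_0^\infty(\Omega)$ in the norm given by the first integral. Since
$|u|^p=|y|^{p(1-m/2)}|v|^p$, the next two theorems are equivalent. They
form the main result of Tertikas and Tintarev \cite{TT}.

\begin{theorem}\label{main}
Let $m>2$, $n\ge1$, or let $m=1$, $n\ge3$. Then there is a $v\in\eich$
with
\[
\int_\Omega|y|^{p(1-m/2)}|v|^p\,dz=1,\qquad
\int_\Omega|y|^{2-m}|\nabla v|^2\,dz=\kappa_{m,n}.
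\]
\end{theorem}

\begin{theorem}\label{main2}
For the same $m$ and $n$ there is a $w\in\eich_0$ with $\|w\|_p=1$ and
$Q(w)=\kappa_{m,n}$.
\end{theorem}

The difficulty is to produce a minimizing sequence with a non-zero weak
limit. In \cite{TT} this is done by decomposing both the domain and the
range of the functions into dyadic cells and by a separate study of
translations in $y$; the Brezis-Lieb lemma then finishes the proof. For
$m>2$ the same paper gives a reduction, by rearrangement, to a theorem
of Badiale and Tarantello \cite{BT}. Gazzini and Musina \cite{GM} found
another proof; see also Musina \cite{Mu}. The scheme of that line of
work, in its recent form in \cite{CMN}, combines Ekeland's principle, a
concentration function, and local compactness arguments near the
singular set and away from it. The case $m=1$ can also be treated on
hyperbolic space, see Mancini and Sandeep \cite{MS} and, for higher
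order derivatives, Lu and Tao \cite{LT}.

The present proof needs none of these tools. Apart from (\ref{HS}) and
(\ref{Sob}) it uses only Rellich's theorem and basic facts on weak
convergence, and it does not distinguish between $m=1$ and $m>2$. We
translate and dilate a function $u$ with $\|u\|_p=1$ so that the unit
sphere and each of the hyperplanes $x_i=0$ cut the measure $|u|^pdz$ in
half. A direct computation then gives
\begin{equation}\label{key}
Q(u)+4(N+\mu)\int_\Omega\frac{u^2}{(1+|z|^2)^2}\,dz\ \ge\
\min\{2^{2/N}\kappa,\ S\}.
\end{equation}
The right hand side is larger than $\kappa$, so the integral on the left
stays away from zero along a minimizing sequence. This integral is
weakly continuous, and hence the weak limit is not zero. In the language
of concentration compactness, $2^{2/N}\kappa$ is the cost of splitting
into two equal parts and $S$ is the cost of concentrating at a point of
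$\Omega$.

The idea behind (\ref{key}) is due to Aubin \cite{A79}. By localizing
with the positive and negative parts of the coordinate functions, he
showed that the Sobolev constant on the sphere improves by almost
$2^{2/N}$, up to an $L^2$ term, when the center of mass of $|u|^p$
vanishes. The closest precedent for our argument is in Frank's lectures
(\cite{F}, appendix on optimizing sequences), where Aubin's inequality
gives compactness of minimizing sequences for (\ref{Sob}). We make two
changes. First, medians replace the center of mass, so that the
normalization follows from the intermediate value theorem and no
$\epsilon$ is lost in the constant. Second, the symmetries of (\ref{HS})
let us normalize only $n+1$ of the $N+1$ coordinates of the sphere. The
other $m$ coordinates vanish on $\{y=0\}$, so they cancel the Hardy
singularity and can be handled by (\ref{Sob}).

Section 2 contains the bound $\kappa<S$ and a localization identity.
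Inequality (\ref{key}) is proved in Section 3 and the theorems in
Section 4. Section 5 comments on the scope of the argument.

All functions are real-valued, and integrals with no domain indicated
are taken over $\R^N$. By mollification, (\ref{HS}) holds for Lipschitz
functions with compact support in $\Omega$.

\section{Preliminary computations}

The hypothesis of the theorems says precisely that $\mu>0$ and $N\ge4$.
It is used only in the next lemma. The statement is from \cite{TT}, and
the proof is a short form of the test function argument of Brezis and
Nirenberg \cite{BN}.

\begin{lemma}\label{gap}
If $\mu>0$ and $N\ge4$, then $\kappa<S$.
\end{lemma}

\begin{proof}
For $R>0$ let $U_R=\big(U-(1+R^2)^{-(N-2)/2}\big)^+$. This function is
supported in $\{|z|\le R\}$, and
\[
|\nabla U_R|\le|\nabla U|,\qquad 0\le U-U_R\le R^{2-N}.
\]
Thus $U^p-U_R^p\le pR^{2-N}U^{p-1}$, where
$U^{p-1}=(1+|z|^2)^{-(N+2)/2}$ is integrable. With constants $C$
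independent of $R$, it follows that
\[
\frac{\|U_R\|_p^2}{\|U\|_p^2}\ge\frac{\|U_R\|_p^p}{\|U\|_p^p}
\ge1-CR^{2-N}.
\]
Translate $U_R$ by a vector $(0,y_0)$ with $|y_0|=2R$. The translate is
supported in $\{R\le|y|\le3R\}$, so (\ref{HS}) gives
\[
\kappa\|U_R\|_p^2\le S\|U\|_p^2-\frac{\mu}{9R^2}\int U_R^2 .
\]
If $\kappa\ge S$, the last two displays yield $\int U_R^2\le CR^{4-N}$.
Let $R\to\infty$. By monotone convergence, $\int U^2=0$ if $N>4$, and
$\int(1+|z|^2)^{-2}<\infty$ if $N=4$. Both conclusions are false.
\end{proof}

The coordinates of the inverse stereographic projection are
\[
\xi_0=\rho-1,\qquad \xi_i=\rho z_i\quad(1\le i\le N),
\qquad\text{where }\ \rho=\frac{2}{1+|z|^2}.
\]
Using $\rho(1+|z|^2)=2$ and $\nabla\rho=-\rho^2z$, one checks that
\begin{equation}\label{xi}
\sum_{i=0}^N\xi_i^2=1,\qquad
\sum_{i=0}^N|\nabla\xi_i|^2=N\rho^2,\qquad
\sum_{i=n+1}^N\xi_i^2=\rho^2|y|^2.
\end{equation}
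The following identity is a case of the IMS localization formula.

\begin{lemma}\label{IMS}
For every $u\in C_0^\infty(\Omega)$,
\[
Q(u)+(N+\mu)\int\rho^2u^2
=\sum_{i=0}^nQ(\xi_iu)+\sum_{i=n+1}^N\int|\nabla(\xi_iu)|^2 .
\]
\end{lemma}

\begin{proof}
Differentiating the first relation in (\ref{xi}) gives
$\sum_{i=0}^N\xi_i\nabla\xi_i=0$. Hence, by (\ref{xi}),
\[
\sum_{i=0}^N|\nabla(\xi_iu)|^2=|\nabla u|^2+N\rho^2u^2,\qquad
\sum_{i=0}^n\frac{(\xi_iu)^2}{|y|^2}=\frac{u^2}{|y|^2}-\rho^2u^2 .
\]
Subtract $\mu$ times the second equality from the first and integrate.
\end{proof}

\section{Penalty for balanced functions}

\begin{definition}
A function $u\in C_0^\infty(\Omega)$ is \emph{balanced} if $\|u\|_p=1$
and
\[
\int_{\{|z|<1\}}|u|^p=\frac12,\qquad
\int_{\{x_i<0\}}|u|^p=\frac12\quad(1\le i\le n).
\]
\end{definition}

The transformations
\begin{equation}\label{group}
u\mapsto t^{(N-2)/2}u(tx+a,ty),\qquad a\in\R^n,\ t>0,
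\end{equation}
preserve $C_0^\infty(\Omega)$, $Q$ and the $L^p$-norm. Every
$u\in C_0^\infty(\Omega)$ with $\|u\|_p=1$ is made balanced by one of
them. Indeed, by the intermediate value theorem we can first choose each
$a_i$ so that $\int_{\{x_i<a_i\}}|u|^p=\frac12$, and then choose $t$ so
that $\int_{\{|z-(a,0)|<t\}}|u|^p=\frac12$.

\begin{lemma}\label{penalty}
Every balanced function $u$ satisfies (\ref{key}), that is,
\[
Q(u)+(N+\mu)\int\rho^2u^2\ge\min\{2^{2/N}\kappa,\ S\}.
\]
\end{lemma}

\begin{proof}
Since $1-2/p=2/N$, H\"older's inequality gives, for any bounded
continuous $f$,
\begin{equation}\label{holder}
\int f^2|u|^p\le\|fu\|_p^2\Big(\int_{\{f\neq0\}}|u|^p\Big)^{2/N}.
\end{equation}
Let $0\le i\le n$ and $\xi_i^\pm=\max\{\pm\xi_i,0\}$. The function
$\xi_0$ has the sign of $1-|z|$, and $\xi_i$ has the sign of $x_i$ for
$1\le i\le n$. As $u$ is balanced, the integral in parentheses equals
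$\frac12$ for $f=\xi_i^\pm$. By (\ref{HS}) and (\ref{holder}),
\[
Q(\xi_iu)=Q(\xi_i^+u)+Q(\xi_i^-u)
\ge\kappa\big(\|\xi_i^+u\|_p^2+\|\xi_i^-u\|_p^2\big)
\ge2^{2/N}\kappa\int\xi_i^2|u|^p .
\]
For $n<i\le N$, inequalities (\ref{Sob}) and (\ref{holder}) give
\[
\int|\nabla(\xi_iu)|^2\ge S\|\xi_iu\|_p^2\ge S\int\xi_i^2|u|^p .
\]
Insert these bounds into Lemma~\ref{IMS} and note that
$\sum_{i=0}^N\int\xi_i^2|u|^p=1$.
\end{proof}

\section{Existence of the minimizer}

It suffices to prove Theorem~\ref{main2}. We will use the standard
consequence of Egorov's theorem that a bounded sequence in $L^r$,
$1<r<\infty$, which converges almost everywhere, converges weakly in
$L^r$ to the same limit.

\begin{proof}[Proof of Theorem~\ref{main2}]
1. Take $u_k\in C_0^\infty(\Omega)$ with $\|u_k\|_p=1$ and
$Q(u_k)\to\kappa$. In view of (\ref{group}) we may assume that each
$u_k$ is balanced. Along a subsequence, $u_k\rightharpoonup w$ in
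$\eich_0$, hence also in $L^p$, and $\|w\|_p\le1$. By (\ref{square}) and
the $L^p$ bound, $u_k$ is bounded in $H^1_{loc}(\Omega)$. By Rellich's
theorem, $u_k\to w$ a.e.\ along a further subsequence. Therefore
\begin{equation}\label{weak}
u_k^2\rightharpoonup w^2\ \text{ in }L^{p/2},\qquad
|u_k|^{p-2}u_k\rightharpoonup|w|^{p-2}w\ \text{ in }L^{p/(p-1)}.
\end{equation}

2. The function $\rho^2$ lies in $L^{N/2}$, the dual of $L^{p/2}$. So we
may pass to the limit in Lemma~\ref{penalty} and obtain
\[
\kappa+(N+\mu)\int\rho^2w^2\ge\min\{2^{2/N}\kappa,\ S\}>\kappa,
\]
where the strict inequality follows from $\kappa>0$ and
Lemma~\ref{gap}. Thus $w\neq0$.

3. Let $\ell_k(\varphi)=\int|u_k|^{p-2}u_k\varphi$. Then
$\ell_k(u_k)=1$ and $|\ell_k(\varphi)|\le\|\varphi\|_p$. By (\ref{HS}),
the quadratic form $Q(\varphi)-\kappa\,\ell_k(\varphi)^2$ is
non-negative on $\eich_0$. The Cauchy inequality for this form, applied
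to $u_k$ and $w$, gives
\[
\big|Q(u_k,w)-\kappa\,\ell_k(w)\big|^2
\le\big(Q(u_k)-\kappa\big)\,Q(w)\to0 .
\]
Here $Q(u_k,w)\to Q(w)$, and $\ell_k(w)\to\|w\|_p^p$ by (\ref{weak}).
Consequently
\[
\kappa\|w\|_p^p=Q(w)\ge\kappa\|w\|_p^2 .
\]
Since $0<\|w\|_p\le1$ and $p>2$, we conclude that $\|w\|_p=1$ and
$Q(w)=\kappa$.
\end{proof}

\begin{remark}
We have $u_k\rightharpoonup w$ and $Q(u_k)\to Q(w)$, so the convergence
is strong in $\eich_0$. By density of $C_0^\infty(\Omega)$, it follows
that every minimizing sequence in $\eich_0$ has a convergent subsequence
after suitable transformations (\ref{group}).
\end{remark}

\section{Concluding remarks}

\noindent{\bf 1.} The restriction $n\ge3$ for $m=1$ is necessary.
Benguria, Frank and Loss \cite{BFL} showed that in the three-dimensional
half-space the best constant equals $S_3$ and is not attained.

\medskip
\noindent{\bf 2.} The proof is unchanged if $\mu$ is replaced in $Q$ by
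any $\lambda\in(0,\mu]$. The new form dominates $Q$, which provides
both the positivity of its best constant and the $H^1_{loc}$ bound in
Section 4. Problems of this type are studied in \cite{Mu} and \cite{GM}.

\medskip
\noindent{\bf 3.} Lemma~\ref{IMS} and the last step of Section 4 rely on
the energy being quadratic. The argument as written therefore does not
cover the quasilinear analogs of (\ref{HS}), for which we refer to
\cite{CMN} and the references there.

\end{document}
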